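\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\reltype}{reltype}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chara}{char}
\def\To{\longrightarrow}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\PP{{\mathfrak P}}

\begin{document}
\title[The optimal exponent for uniform bounds]{The optimal exponent for uniform bounds\\ in generalized Cohen-Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a generalized Cohen-Macaulay ring of dimension $d\ge 2$ with Buchsbaum invariant $I(A)$. We prove that the associated graded ring of every parameter ideal has Castelnuovo-Mumford regularity at most $(7I(A))^{F_{d-1}}$, where $F_n$ is the $n$-th Fibonacci number. The bound of Linh and Trung has the exponent $(d-1)!$. Similar bounds follow for the relation type and the postulation number. For all three invariants and for every $d\ge2$, the exponent $F_{d-1}$ is optimal.
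\end{abstract}
\maketitle

\section*{Introduction}

All rings in this paper are Noetherian. For a graded module $E$ we put $a(E):=\sup\{n|\ E_n\ne0\}$. If $E$ is finitely generated over a standard graded algebra $R$ over a local ring, its Castelnuovo-Mumford regularity is
$$\reg(E):=\max\{a(H^i_{R_+}(E))+i|\ i\ge0\}.$$

Let $Q$ be a parameter ideal of a local ring $(A,\mm)$ of dimension $d>0$, and let $G_Q(A)$ be its associated graded ring. The relation type $\reltype(Q)$ is the largest degree of a minimal defining equation of the Rees algebra of $Q$. The postulation number $p(Q)$ is the degree from which on the Hilbert function of $G_Q(A)$ is a polynomial. Both are at most $\reg(G_Q(A))+1$ (see \cite{Tru} and \cite[Section 2]{LT}).\smallskip

The ring $A$ is {\it generalized Cohen-Macaulay} \cite{CST} when its Buchsbaum invariant
$$I(A)=\sum_{i=0}^{d-1}\binom{d-1}{i}\ell(H^i_\mm(A))$$
is finite. For such rings Lai \cite{La} (for finite residue fields) and Wang \cite{W} showed that $\reltype(Q)$ is bounded independently of $Q$. Linh and Trung \cite[Theorem 2.3]{LT} proved the explicit estimates $\reg(G_Q(A))\le\max\{I(A)-1,0\}$ for $d=1$ and
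$$\reg(G_Q(A))\le\max\{(4I(A))^{(d-1)!}-I(A)-1,0\}\quad\text{for } d\ge2.$$

Our purpose is to find the true exponent of $I(A)$ in this theorem. Let $F_1=F_2=1$ and $F_{n+1}=F_n+F_{n-1}$. We show in Theorem \ref{main} that
\begin{align*}
\reg(G_Q(A))&\le\max\{I(A)-1,0\}\ \text{ if } d\le2,\\
\reg(G_Q(A))&\le\max\{(7I(A))^{F_{d-1}}-1,0\}\ \text{ if } d\ge3.
\end{align*}
Thus, for $d=3,4,5,6,7$ the exponents $2,6,24,120,720$ are replaced by $1,2,3,5,8$. The ring need not contain a field, and the same bounds hold for modules.\smallskip

The first bound is attained for every value of $I(A)$, and the exponent in the second cannot be lowered. Indeed, for each $d\ge2$ and each positive residue characteristic there is an $\varepsilon>0$ with the following property (Theorem \ref{optimal}). For all large $I$, some $d$-dimensional local domain $A$ with an isolated singularity and $I(A)\le I$ has a parameter ideal $Q$ with
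$$\min\{\reg(G_Q(A)),\ \reltype(Q),\ p(Q)\}\ge\varepsilon I^{F_{d-1}}.$$
The examples exist in equal and in mixed characteristic. If only rings containing $\mathbb Q$ are admitted, we prove that $F_{d-1}$ is still optimal for $d\le5$ and that the exponent must be at least $2^{(d-2)/2}$ in general. We do not know the exact exponent for this subclass when $d\ge6$.\smallskip

For $d=2$, the bound $\reltype(Q)\le\max\{I(A),1\}$ is due to Aberbach, Ghezzi and Ha \cite[Theorem 6.1]{AGH}. Brodmann and Linh \cite{BL} showed that uniform boundedness of the relation type and of the regularity are equivalent, and the theorem of Linh and Trung was extended to the sequentially generalized Cohen-Macaulay setting in \cite{CLT}. The bounds of \cite{Du}, \cite{Li}, \cite{RTV} involve a colength or an extended degree, so they are not uniform. We are not aware of a published improvement of the exponent $(d-1)!$.\smallskip

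The proof in \cite{LT} rests on an argument of Mumford, which raises the bound to the power $d-1$ in passing from dimension $d-1$ to dimension $d$. For graded modules, Caviglia and Sbarra \cite{CS} and Chardin, Fall and Nagel \cite{CFN} use a recursion which only squares the bound. From these papers we take the idea of following the regularity together with the lengths of zeroth local cohomology modules. We apply it to a linearly presented module which commutes, in positive degrees, with all hyperplane sections and not only with general ones. The main step is an estimate for a section through a prescribed point (Theorem \ref{special}). It shows that the bound in dimension $d$ is essentially the product of the bounds in dimensions $d-1$ and $d-2$. For the examples we run this recursion backwards by means of the Frobenius map, starting from an ideal of Caviglia \cite{Ca}.

\section{Generalized Cohen-Macaulay modules}

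In this section we introduce the linearly presented module mentioned above and study its hyperplane sections.\smallskip

Let $(A,\mm)$ be a local ring with residue field $k$, and let $P=A[T_1,\dots,T_d]$. Let $E$ be a finitely generated graded $P$-module. We write $\Gamma(E)$ for its largest submodule of finite length. We freely use the behavior of the regularity in short exact sequences and the fact that $E$ is generated in degrees $\le\reg(E)$. A linear form $y$ is {\it filter-regular} on $E$ if $0:_Ey\subseteq H^0_{P_+}(E)$. In that case $H^0_{P_+}(E)/yH^0_{P_+}(E)$ embeds in $E/yE$, we have $a(H^0_{P_+}(E))=a(0:_Ey)$, and
\begin{equation}\label{section}
\reg(E)\le\max\{a(H^0_{P_+}(E)),\ \reg(E/yE)\}.
\end{equation}
See \cite[Chapters 15 and 18]{BS} for these facts. A linear form is {\it primitive} if one of its coefficients is a unit.\smallskip

By a {\it residue extension} we mean a flat local homomorphism $A\to A'$ such that $\mm A'$ is the maximal ideal of $A'$. It preserves lengths and regularity and commutes with local cohomology. Every field extension of $k$ comes from a residue extension \cite[$0_{\rm III}$, 10.3.1]{EGA}. If $k$ is infinite, a general linear form is primitive and filter-regular on $E$.

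\begin{Lemma}\label{kernel}
Let $0\to K\to E\to E'\to0$ be an exact sequence of finitely generated graded $P$-modules. If $E$ is generated in degrees $\le n$ and $\reg(E')<n$, then $K$ is generated in degrees $\le n$.
\end{Lemma}

\begin{proof}
Map onto $E$ a free module $D$ generated in degrees $\le n$. The kernel of $D\to E'$ has regularity $\le n$ and maps onto $K$.
\end{proof}

Fix an integer $h\ge1$. An {\it $h$-pair of length $d\ge1$} consists of a finitely generated $A$-module $M$ and elements $x_1,\dots,x_d\in\mm$ such that $M/(x_1,\dots,x_d)M$ and $H^{d-1}_\mm(M)$ have finite length and
$$\sum_{i=0}^{d-2}\binom{d-2}{i}\ell(H^i_\mm(M))\le h.$$
Then either $M$ has finite length, or $M$ is a generalized Cohen-Macaulay module of dimension $d$ with system of parameters $x_1,\dots,x_d$. To such a pair we attach the graded $P$-modules
$$N=N(M):=M[T]/(x_iT_j-x_jT_i|\ i<j)M[T],\qquad L=L(M):=H^0_{P_+}(N),$$
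where $M[T]=M\otimes_AP$. They do not change if the same invertible linear substitution is applied to the $x_i$ and to the $T_i$.\smallskip

Let $y=\sum c_iT_i$ be primitive, and put $\bar y=\sum c_ix_i$. After a substitution we may assume $y=T_1$ and $\bar y=x_1$. The module $0:_M\bar y$ has finite length \cite{CST}. Hence
$$\ell(H^i_\mm(M/\bar yM))\le\ell(H^i_\mm(M))+\ell(H^{i+1}_\mm(M))\quad\text{for } i\le d-2.$$
If $d\ge2$, it follows that $M/\bar yM$ and $x_2,\dots,x_d$ form an $h$-pair of length $d-1$. Setting $T_1=0$ in the presentation of $N$ gives the exact sequence
\begin{equation}\label{cut}
0\To\bar yM\To N/yN\To N(M/\bar yM)\To0,
\end{equation}
in which $\bar yM$ is concentrated in degree $0$.\smallskip

If $\pp\ne\mm$ is in the support of $M$, then some $x_i$ is a unit in $A_\pp$. Thus $N_\pp=M_\pp[T_i]$, and $y$ acts on it as the non-zerodivisor $(\bar y/x_i)T_i$. Consequently, {\it an associated prime of $N$ which contains a primitive linear form contains $\mm$}. In particular, $L=\Gamma(N)$.\smallskip

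Let $r(d)$ be the supremum of $\reg(N)+1$ over all $h$-pairs of length $d$ over all local rings. For $d\ge2$, let $\lambda(d)$ be the supremum of $h$ and of the numbers $\ell(\Gamma(N/yN))$, taken over the same pairs and {\it all} primitive linear forms $y$. Put $\lambda(1)=h$. For the moment these numbers may be infinite. We have $r(d)\ge1$, and $r(1)=1$ because $N=M[T_1]$ if $d=1$. In the rest of this section $N$ and $L$ belong to an $h$-pair of length $d\ge2$.

\begin{Lemma}\label{two}
If $d=2$, then $a(L)\le h-2$. Moreover, $\lambda(2)=h$ and $r(2)\le h$.
\end{Lemma}

\begin{proof}
Let $y$ be primitive. Since $N(M/\bar yM)$ is a polynomial module and $\bar y$ is regular on $M/H^0_\mm(M)$, the sequence (\ref{cut}) gives
$$\Gamma(N/yN)=\bar yM\cap H^0_\mm(M)=\bar yH^0_\mm(M).$$
This module has length $\le h-1$. Hence $\lambda(2)=h$.

Now we may assume that $T_1$ is filter-regular on $N$. Then $Z:=0:_NT_1$ has length $\ell(L/T_1L)\le h-1$. Suppose that
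$$T_1g=(x_1T_2-x_2T_1)(g_0+T_1g_1)$$
in $M[T]$, with $g_0\in M[T_2]$. Then $x_1g_0=0$, and $g=-x_2g_0$ in $N$. So $Z$ is generated by $x_2(0:_Mx_1)\subseteq Z_0$. Therefore $a(L)=a(Z)\le h-2$. By (\ref{section}) and (\ref{cut}), $\reg(N)\le\max\{h-2,0\}\le h-1$.
\end{proof}

We call an ideal $\PP$ of $P$ a {\it point} if $\PP=(\mm,y_1,\dots,y_{d-1})$ for some basis $y_1,\dots,y_d$ of $P_1$. Note that $L\subseteq H^0_\PP(N)$.

\begin{Lemma}\label{length}
For every point $\PP$ and all $n$ we have $\ell(H^0_\PP(N)_n)\le\lambda(d)$.
\end{Lemma}

\begin{proof}
Put $C=H^0_\PP(N)$. We may assume that there is a filter-regular linear form $y\notin\PP$. If $yg\in C$, then $\PP^jg\subseteq0:_Ny\subseteq C$ for some $j$, so that $g\in C$. Hence $C/yC$ embeds in $N/yN$. It has finite length because $\PP+(y)=(\mm,P_+)$. Thus
$$\ell(C_n)\le\sum_{i\le n}\ell((C/yC)_i)\le\lambda(d).\qedhere$$
\end{proof}

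\begin{Corollary}\label{lambda}
$\lambda(d+1)\le r(d)\lambda(d)$ for $d\ge2$.
\end{Corollary}

\begin{proof}
Consider an $h$-pair of length $d+1$ and a primitive form $y$. The component of degree $0$ of $\Gamma(N/yN)$ lies in $H^0_\mm(M)$. By (\ref{cut}), the other components embed in those of $L(M/\bar yM)$. These have length $\le\lambda(d)$ and vanish in degrees $\ge r(d)$. So $\ell(\Gamma(N/yN))\le h+(r(d)-1)\lambda(d)\le r(d)\lambda(d)$.
\end{proof}

We shall have to cut by hyperplanes which are not filter-regular. The next two lemmas prepare for this. The first should be compared with the proof of \cite[Lemma 3.1]{CFN}.

\begin{Lemma}\label{generators}
For every primitive linear form $z$, the module $0:_Nz$ is generated in degrees $\le r(d-1)$.
\end{Lemma}

\begin{proof}
The kernel $U$ of $M[T]\to N$ is generated in degree $1$, and there is an exact sequence
$$0\To(0:_Nz)(-1)\To U/zU\To M[T]/zM[T]\To N/zN\To0.$$
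By (\ref{cut}), $\reg(N/zN)\le r(d-1)-1$. So the image of $U/zU$ has regularity $\le r(d-1)$, and Lemma \ref{kernel} applies.
\end{proof}

\begin{Lemma}\label{generic}
Let $E_0$ be a finitely generated $A[t_1,\dots,t_n]$-module killed by a power of $(\mm,t)$, where $(t)=(t_1,\dots,t_n)$. Let $A'=A[u]_{\mm A[u]}$ with new variables $u=u_1,\dots,u_n$. Put $E=E_0\otimes_AA'$, $z=\sum u_it_i$ and $K=0:_Ez$. Then
$$\sum_{j\ge1}\ell((t)^jK)\le(n-1)\ell(E).$$
\end{Lemma}

\begin{proof}
Fix $i$. The substitution $u_i\mapsto u_i-\epsilon$ defines a homomorphism $A'\to A'[[\epsilon]]$ and hence a map $E\to E[[\epsilon]]$. Let $\sum g_j\epsilon^j$ be the image of an element $g\in K$. Then $g_0=g$ and $(z-\epsilon t_i)\sum g_j\epsilon^j=0$, that is, $zg_{j+1}=t_ig_j$ for all $j\ge0$. It follows that $t_i^eg=z^eg_e$. Hence $t_i^eK\subseteq K\cap z^eE$ for all $i$ and $e$.

Since $zK=0$ and $u_n$ is a unit, $(t)^jK=(t_1,\dots,t_{n-1})^jK$. This settles the case $n=1$. For $n>1$ it shows that $(t)^jK\subseteq K\cap z^eE$ whenever $(n-1)(e-1)<j\le(n-1)e$. It remains to sum the equalities
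$$\ell(K\cap z^eE)=\ell(z^eE)-\ell(z^{e+1}E).\qedhere$$
\end{proof}

For a filter-regular primitive form $y$ we have $\ell(L/yL)\le\lambda(d)$. The following theorem gives a comparable estimate for a hyperplane through an arbitrary point.

\begin{Theorem}\label{special}
Let $\PP$ be a point. After a suitable residue extension there is a primitive linear form $z\in\PP$ such that
$$\ell(L/zL)\le(d-1)\lambda(d)+r(d-1)\lambda(d-1).$$
\end{Theorem}

\begin{proof}
We may assume that the right-hand side is finite and that $\PP=(\mm,T_1,\dots,T_{d-1})$. Pass to $A'=A[u]_{\mm A[u]}$, $u=u_1,\dots,u_{d-1}$, and put $z=\sum u_iT_i$. The associated primes of $N\otimes_AA'$ are extended from $P$. If one of them contains $z$, it therefore contains $T_1,\dots,T_{d-1}$, and then also $\mm$. From now on we work over $A'$ and keep the old notation. We have just seen that
$$Z:=0:_Nz\ \subseteq\ C:=H^0_\PP(N).$$
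As in the proof of Lemma \ref{length}, this implies that $z$ is regular on $N/C$.

Let $E$ be the component of degree $0$ of the localization $C_{T_d}$. It is a module over $A'[t_1,\dots,t_{d-1}]$, $t_i=T_i/T_d$, of the kind considered in Lemma \ref{generic}. Since $T_d$ is regular on $C/L$, division by $T_d^n$ gives embeddings $(C/L)_n\to E$, and $C_n\cong E$ for $n\gg0$. By Lemma \ref{length}, $\ell(E)\le\lambda(d)$.

Let $K\subseteq E$ be the annihilator of $z/T_d$. We claim that $\ell(K)\le\lambda(d-1)$. For $d=2$ this follows from $\ell(E)\le\lambda(2)=\lambda(1)$. Let $d\ge3$. The kernel and the cokernel of $z/T_d$ on $E$ have the same length, so $\ell(K)=\ell((C/zC)_n)$ for $n\gg0$. As $C/zC$ embeds in $N/zN$, the claim follows from (\ref{cut}) and Lemma \ref{length}, applied to $N(M/\bar zM)$ and the point $\PP/(z)$.

Let $K_n\subseteq K$ be the image of $Z_n$, and put $r=r(d-1)$. Then $K=\bigcup K_n$, $K_n\subseteq K_{n+1}$ and $t_iK_n\subseteq K_{n+1}$. By Lemma \ref{generators}, $K_r$ generates $K$ over $A'[t]$. Hence $K=K_{r+j-1}+(t)^jK$ for all $j\ge1$. Lemma \ref{generic} now gives
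$$\sum_{n\ge0}\ell(K/K_n)\le r\ell(K)+\sum_{j\ge1}\ell((t)^jK)\le r\lambda(d-1)+(d-2)\lambda(d).$$

Finally, multiplication by $z$ on $0\to L\to N\to N/L\to0$ yields the exact sequence
$$Z\To0:_{N/L}z\To L/zL\To N/zN.$$
The module $0:_{N/L}z$ is contained in $C/L$, so each of its components embeds in $K$. Therefore the cokernel of the first map has length $\le\sum_{n\ge0}\ell(K/K_n)$. The image of the last map has length $\le\lambda(d)$. Adding these two bounds proves the theorem.
\end{proof}

\section{Upper bounds for the regularity}

We first bound the regularity of the modules $N(M)$, and then reduce the case of associated graded modules to this one.

\begin{Theorem}\label{linear}
For every $h$-pair of length $d\ge3$,
$$\reg(N(M))\le(7h)^{F_{d-1}}-2.$$
\end{Theorem}

\begin{proof}
Put $r_1=1$, $r_2=\lambda_1=\lambda_2=h$, and for $d\ge3$,
$$\lambda_d=r_{d-1}\lambda_{d-1},\qquad r_d=r_{d-1}+d(d-1)\lambda_{d-1}.$$
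Note that $\lambda_2=r_1\lambda_1$ as well. We show by induction that $\lambda(d)\le\lambda_d$ and $r(d)\le r_d$, and that $\reg(N)\le r_d-2$ if $d\ge3$. For $d\le2$ this follows from Lemma \ref{two}. Let $d\ge3$. Then $\lambda(d)\le\lambda_d$ by Corollary \ref{lambda}.

We may assume that $k$ is algebraically closed. Choose a primitive linear form $y$ which is filter-regular on $N$, and put $L'=L(M/\bar yM)$. By (\ref{cut}) there is a map $L/yL\to L'$ whose kernel embeds in $H^0_\mm(M)$ and so has length $\le h$. Let $\PP$ be any point containing $y$. Apply Theorem \ref{special} to $M/\bar yM$ and the point $\PP/(y)$. After a residue extension we obtain a form $z\in\PP$ with
\begin{align*}
\ell(L/\PP L)&\le\ell(L/(y,z)L)=\ell(0:_{L/yL}z)\\
&\le h+\ell(0:_{L'}z)=h+\ell(L'/zL')\\
&\le h+(d-2)\lambda_{d-1}+r_{d-2}\lambda_{d-2}\ \le\ b:=d\lambda_{d-1}.
\end{align*}
The resulting inequality $\ell(L/\PP L)\le b$ also holds over $A$.

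The zeroth Fitting ideal of $L$ is homogeneous, annihilates $L$ and commutes with base change. Its image in $P/\PP\cong k[T]$ is thus generated by $T^{\ell(L/\PP L)}$. Hence $\ann(L)$ contains a form of degree $b$ outside $\PP$. Since $\PP$ was arbitrary, the images of the forms of degree $b$ of $\ann(L)$ in the polynomial ring $P/(\mm,y)$ have no common zero in $\mathbb P^{d-2}_k$. So $d-1$ of them form a regular sequence. By Nakayama's lemma, $P/(\ann(L),y)$ vanishes in degrees $>(d-1)(b-1)$.

Now $0:_Ny$ is a module over this ring, and it is generated in degrees $\le r_{d-1}$ by Lemma \ref{generators}. Therefore
$$a(L)=a(0:_Ny)\le r_{d-1}+(d-1)(b-1)\le r_d-2.$$
Since $\reg(N/yN)\le r_{d-1}-1$, formula (\ref{section}) gives $\reg(N)\le r_d-2$. This completes the induction.

It remains to estimate $r_d$. We have $r_3=7h$, $r_4\le19h^2$ and $r_5\le159h^3$. Thus $2r_4\le(7h)^2$ and $2r_5\le(7h)^3$. For $d\ge6$, the inequality $r_{d-1}\ge(d-1)(d-2)\lambda_{d-2}$ implies
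$$r_d\le r_{d-1}\Big(1+\frac{d}{d-2}\,r_{d-2}\Big)\le2r_{d-1}r_{d-2}.$$
Hence $2r_d\le(7h)^{F_{d-1}}$ for all $d\ge4$.
\end{proof}

For a module $M$ and a parameter ideal $Q$ of $M$, let $R_Q(M)=\bigoplus_{n\ge0}Q^nM$ and $G_Q(M)=\bigoplus_{n\ge0}Q^nM/Q^{n+1}M$. The invariant $I(M)$ is defined as for rings. The next proof uses the familiar embedding of a module in the dual of a free cover of its dual.

\begin{Lemma}\label{embedding}
Let $M$ be a generalized Cohen-Macaulay module with $\dim M=d\ge2$ and $\depth M>0$. Assume that
$$h:=\sum_{i=1}^{d-1}\binom{d-2}{i-1}\ell(H^i_\mm(M))\ge1.$$
Then for every parameter ideal $Q$ of $M$ we have $\reg(G_Q(M))\le h-1$ if $d=2$, and $\reg(G_Q(M))\le(7h)^{F_{d-1}}-1$ if $d\ge3$.
\end{Lemma}

\begin{proof}
Let $Q=(x_1,\dots,x_d)$. We may assume that $A$ is complete and $\ann(M)=0$. Choose a regular local ring $S$ which maps onto $A$, and extend this map to $S[[X_1,\dots,X_d]]$ by $X_i\mapsto x_i$. Since $A/Q$ is artinian, the kernel contains elements $f_1,\dots,f_n$ whose constant terms form a system of parameters of $S$. Replacing $A$ by $S[[X]]/(f_1,\dots,f_n)$, we may therefore assume instead that $A$ is Gorenstein of dimension $d$ and that $x_1,\dots,x_d$ is an $A$-regular sequence.

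Write $(-)^*=\Hom_A(-,A)$. Choose an exact sequence $0\to K\to D^*\to M^*\to0$ with $D$ free, and let $M'$ be the cokernel of $M\to M^{**}\to D$. Let $\pp\ne\mm$. Then $M_\pp$ is maximal Cohen-Macaulay or zero. By Gorenstein duality, the same holds for $M^*_\pp$, $K_\pp$ and $K^*_\pp$, and the sequence $0\to M_\pp\to D_\pp\to K_\pp^*\to0$ is exact. Since $\depth M>0$, the map $M\to D$ is injective. By local duality, $H^i_\mm(M')$ has finite length for $i<d$. Moreover, $H^i_\mm(M')\cong H^{i+1}_\mm(M)$ for $i\le d-2$. So $M'$ and $x_1,\dots,x_d$ form an $h$-pair.

As $x_1,\dots,x_d$ is a regular sequence, $N(D)=R_Q(D)$. Also $\reg(R_Q(D))=0$, because $\reg(R_Q(A))=\reg(G_Q(A))$ \cite[Lemma 4.8]{Oo} and $G_Q(A)$ is a polynomial ring. Since the functor $N(-)$ is right exact, we obtain the exact sequence
$$0\To R_Q(M)\To R_Q(D)\To N(M')\To0.$$
If $d\ge3$, Theorem \ref{linear} gives $\reg(R_Q(M))\le(7h)^{F_{d-1}}-1$. If $d=2$, the sequence and Lemma \ref{two} give $H^0_{P_+}(R_Q(M))=0$ and $a(H^1_{P_+}(R_Q(M)))\le h-2$. Furthermore $H^2_{P_+}(R_Q(M))$ is a quotient of $H^2_{P_+}(M[T])$, which vanishes in degrees $>-2$. So $\reg(R_Q(M))\le h-1$.

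Finally, with $R=R_Q(M)$, the exact sequences
$$0\to R_{\ge1}\to R\to M\to0,\qquad0\to R_{\ge1}(1)\to R\to G_Q(M)\to0$$
show that $\reg(G_Q(M))\le\reg(R)$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $M$ be a generalized Cohen-Macaulay module of dimension $d\ge1$ over a local ring. Every parameter ideal $Q$ of $M$ satisfies
\begin{align*}
\reg(G_Q(M))&\le\max\{I(M)-1,0\}\ \text{ if } d\le2,\\
\reg(G_Q(M))&\le\max\{(7I(M))^{F_{d-1}}-1,0\}\ \text{ if } d\ge3.
\end{align*}
\end{Theorem}

\begin{proof}
Put $H=H^0_\mm(M)$ and $\bar M=M/H$. The kernel of $G_Q(M)\to G_Q(\bar M)$ is
$$K=\bigoplus_{n\ge0}(Q^nM\cap H)/(Q^{n+1}M\cap H).$$
It has length $\ell(H)$, and $\reg(G_Q(M))\le\max\{a(K),\reg(G_Q(\bar M))\}$.

Suppose that $\bar M$ is Cohen-Macaulay, as is always the case for $d=1$. Then $G_Q(\bar M)=(\bar M/Q\bar M)[T]$ has regularity $0$. Since $G_Q(M)$ is a quotient of $(M/QM)[T]$, the module $K$ is generated in degree $0$. Hence $a(K)\le\ell(H)-1=I(M)-1$, and the assertion follows.

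Otherwise Lemma \ref{embedding} applies to $\bar M$, with a number $h$ such that $h+\ell(H)\le I(M)$. By Lemma \ref{kernel}, $K$ is generated in degrees $\le\reg(G_Q(\bar M))+1$. This yields the inequality
$$\reg(G_Q(M))\le\reg(G_Q(\bar M))+\ell(H)$$
of \cite[Lemma 4.3]{Li}. Together with Lemma \ref{embedding}, it gives both bounds.
\end{proof}

\begin{Corollary}
Let $A$ be a generalized Cohen-Macaulay ring of dimension $d\ge1$. Every parameter ideal $Q$ of $A$ satisfies
\begin{align*}
\max\{\reltype(Q),p(Q)\}&\le\max\{I(A),1\}\ \text{ if } d\le2,\\
\max\{\reltype(Q),p(Q)\}&\le\max\{(7I(A))^{F_{d-1}},1\}\ \text{ if } d\ge3.
\end{align*}
\end{Corollary}

The bound for $d\le2$ is attained. For $d=1$ the following example appears in \cite{LT}.\medskip

\noindent{\it Example.} Let $A=k[[x,y_1,\dots,y_d]]/(x^2,xy_1^r,xy_2,\dots,xy_d)$ with $r\ge1$, and let $Q=(y_1,\dots,y_d)$. Then $I(A)=r$, and $G_Q(A)\cong k[T]\oplus k[T_1]/(T_1^r)$ as a $k[T]$-module. So $\reg(G_Q(A))=I(A)-1$.

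\section{Lower bounds for the regularity}

In this section we show that the exponent $F_{d-1}$ is optimal. We construct graded modules with few generators, linear relations and large regularity, and then turn them into local domains.\smallskip

Let $k$ be a field. Now $P$ denotes a standard graded polynomial ring over $k$ with a distinguished variable $w$, and $P$-modules are finitely generated and graded. Put
$$\omega(E):=\min\{e\ge0|\ w^e\Gamma(E)=0\}.$$
We write $E\preceq_bE'$ if there is a $P$-linear map $E\to E'$ whose kernel is killed by $w^b$. The indices $b$ add under composition, and
\begin{equation}\label{omega}
E\preceq_bE'\ \text{ implies }\ \omega(E')\ge\omega(E)-b.
\end{equation}
This remains true if $E'$ is a module over a larger polynomial ring whose new variables act nilpotently on $E'$, since then $\Gamma(E')$ is the same over both rings.

\begin{Lemma}\label{rescale}
Let $\Phi$ and $\Phi'$ be homogeneous presentation matrices which agree for $w=1$. Assume that all degrees of generators and relations have absolute value $\le b$. Then $\coker\Phi\otimes B\preceq_{4b}\coker\Phi'\otimes B$ for every $P$-module $B$.
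\end{Lemma}

\begin{proof}
Let $a_i,a_i'$ be the degrees of the generators $\epsilon_i,\epsilon_i'$, and let $b_j,b_j'$ be those of the relations. The map $\epsilon_i\mapsto w^{2b+a_i-a_i'}\epsilon_i'$ sends the $j$-th column of $\Phi$ to $w^{2b+b_j-b_j'}$ times the $j$-th column of $\Phi'$. There is a similar map in the opposite direction, and the composite is multiplication by $w^{4b}$.
\end{proof}

\begin{Lemma}\label{adjoin}
Let $f$ be an endomorphism of degree $b+1\ge1$ of a $P$-module $E$, with $f^e=0$. If $x$ is a new variable, then
$$E\preceq_{be}E[x]/(x^e,\,w^bx-f)E[x].$$
\end{Lemma}

\begin{proof}
Send $gx^i$, $g\in E$, to $w^{b(e-i)}f^i(g)$ for $i\le e$ and to $0$ for $i>e$. This defines a $P$-linear map from the right-hand module to $E$. Its composite with the natural map is multiplication by $w^{be}$ on $E$.
\end{proof}

Let $X,Y$ be homogeneous elements of positive degree in a positively graded $k$-algebra $R$. Let $V_n(X,Y)$ be the $R$-module with generators $e_0,\dots,e_n$ and relations
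$$Ye_0=0,\qquad Xe_{i-1}=Ye_i\quad(1\le i\le n),\qquad Xe_n=0.$$
Put $\sigma=X^ne_0$. The relations imply that $(X,Y)^{n+1}V_n(X,Y)=0$ and
\begin{equation}\label{delta}
X^{n-i}Y^ie_i=\sigma,\qquad X^{n-j}Y^je_i=0\ \text{ for } j\ne i.
\end{equation}
If $X,Y$ is a regular sequence, then $\ann(\sigma)=(X,Y)$. Indeed, the map to $R/(X^{n+1},Y^{n+1})$ given by $e_i\mapsto X^iY^{n-i}$ sends $\sigma$ to $X^nY^n$.\medskip

\noindent{\it Example.} The following is a variant of \cite[Example 4.2.1]{Ca}. For $2\le m\le n$ let
$$C(m,n):=k[x,u,z,w]/(x^m,\,u^m,\,xz^n-uw^n).$$
Its part of degree $m$ in $x,u$ is the $k[z,w]$-module $V_{m-2}(w^n,z^n)$, with $e_i=x^{i+1}u^{m-1-i}$. This part lies in $\Gamma(C(m,n))$, and $w^{(m-1)n-1}e_0=w^{n-1}\sigma\ne0$. Hence
\begin{equation}\label{start}
\omega(C(m,n))\ge(m-1)n.
\end{equation}

The next lemma recovers the coefficients $\Theta_i$ of a binary form from just two multiples of the form.

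\begin{Lemma}\label{unpack}
Let $\alpha,\beta$ be a homogeneous regular sequence in $R$, and let
$$\gamma=\alpha^c+\sum_{i=1}^c\Theta_i\alpha^{c-i}\beta^i$$
be a homogeneous non-zerodivisor. Put $X=\alpha\gamma$ and $Y=\beta\gamma$. Let $\Phi_1,\dots,\Phi_c:D'\to D$ be maps of free $R$-modules, and let $W$ be the quotient of $V_{c+2}(X,Y)\otimes D$ by the elements
$$XY\sum_{i=1}^ce_{i+1}\otimes\Phi_i(g),\qquad g\in D'.$$
Then $\coker(\sum\Theta_i\Phi_i)\otimes R/(\alpha,\beta)$ embeds in $W$.
\end{Lemma}

\begin{proof}
The presentation matrix of $W$ is $\gamma$ times a presentation matrix of the quotient $W'$ of $V_{c+2}(\alpha,\beta)\otimes D$ by the elements $\alpha\beta\gamma\sum e_{i+1}\otimes\Phi_i(g)$. Therefore multiplication by $\gamma$ embeds $W'$ in $W$. By (\ref{delta}), these elements equal $\sigma\otimes\sum\Theta_i\Phi_i(g)$. Since $R\sigma\cong R/(\alpha,\beta)$, the image of $\sigma\otimes D$ in $W'$ is the required module.
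\end{proof}

We say that a $P$-module has {\it size $(c,n)$} if it has a homogeneous presentation matrix with at most $c$ rows, at most $c$ columns and at most $c$ terms in all entries together, such that the degrees of the generators and relations have absolute value $\le cn$. For instance, $C(m,n)$ has size $(4,n)$. The following theorem lowers the degrees at the cost of a single variable.

\begin{Theorem}\label{step}
Assume that $\chara k=p>0$ and that $u,v,w$ are distinct variables of $P$. For every $c\ge1$ there is a $c'$ with the following property. Let $m,n$ be positive integers such that $m$ divides $n$. Let $E$ be a $P$-module of size $(c,mn)$ with
$$u^{cn}E=v^{cmn}E=0.$$
Then there is a $P[x]$-module $E'$ of size $(c',n)$ with
$$x^{c'm}E'=u^{c'n}E'=0\quad\text{and}\quad E\preceq_{c'mn}E'.$$
\end{Theorem}

\begin{proof}
All implied constants depend only on $c$, $p$ and the number $\delta$ of variables of $P$. We write $\preceq$ for $\preceq_b$ with $b=O(mn)$. Let $s$ be the least power of $p$ with $s\ge2c(c+1)m$. Then $s=O(m)$.

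Let $\Phi$ be the given presentation matrix of $E$. Its entries have degree $\le2cmn\le sn$. Dividing the exponents by $s$ with remainder, we write
$$\Phi|_{w=1}=\sum_{i=1}^c\vartheta_i^s\phi_i.$$
Here $\vartheta_i$ is a monomial of degree $\le n$, and the matrix $\phi_i$ has at most one non-zero entry, which is a term of degree $\le\delta s$. Multiplying by powers of $w$, we turn $\vartheta_i$ into a monomial $\theta_i$ of degree $in$, and $\phi_i$ into a matrix $\Phi_i$ with entries of degree $(c-i)ns+\delta s$. Then all entries of $\Phi'=\sum\theta_i^s\Phi_i$ have degree $cns+\delta s$, and $\Phi'$ agrees with $\Phi$ for $w=1$.

Let $\xi$ be a new variable of degree $2n$. Put $\eta=v^n$, $b=2(c+1)n-n/m$, and
$$g=\xi^c+\sum_{i=1}^c\theta_i\xi^{c-i}\eta^i,\qquad R=P[\xi]/(\xi g-u^{n/m}w^b).$$
The ring $R$ is graded, and it is free over $P$ with basis $1,\xi,\dots,\xi^c$. Thus $\xi g$ is a non-zerodivisor of $R$. Since $R/(\xi)=P/(u^{n/m}w^b)$, the sequence $\xi,\eta$ is regular. Put $\alpha=\xi^s$, $\beta=\eta^s$ and $\gamma=g^s$. Because $s$ is a power of $p$,
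$$\gamma=\alpha^c+\sum_{i=1}^c\theta_i^s\alpha^{c-i}\beta^i.$$
Let $W$ be the module of Lemma \ref{unpack} for these data. Here $X=(u^{n/m}w^b)^s$ and $Y=f^s$ with $f=\eta g$, and $W$ is graded by $\deg e_i=ins$.

We have $\xi^{c+1}\in(u^{n/m},\eta)R$. By the choice of $s$, this implies
$$\alpha,\beta\in(u^{n/m},\eta)^{2cm}R\subseteq(u^{cn},v^{cmn})R.$$
So $\alpha$ and $\beta$ kill $E\otimes R$. Lemmas \ref{rescale} and \ref{unpack} give
$$E\hookrightarrow E\otimes R=\coker\Phi\otimes R/(\alpha,\beta)\ \preceq\ \coker\Phi'\otimes R/(\alpha,\beta)\hookrightarrow W.$$

Put $e=(c+3)s$ and $b'=\deg f-1=(2c+1)n-1$. Both $(u^{n/m}w^b)^e$ and $f^e$ kill $W$. The first fact shows that $W\preceq W/u^{en/m}W$. The second allows us to apply Lemma \ref{adjoin}, which yields
$$W\ \preceq\ W_1:=W[x]/(x^e,\ u^{en/m},\ w^{b'}x-f)W[x].$$

As a $P[x]$-module, $W_1$ is generated by the products of $1,\xi,\dots,\xi^c$ with the generators of $W$. We have $W_1=\coker\Psi\otimes P[x]/(x^e,u^{en/m})$, where the homogeneous matrix $\Psi$ consists of two kinds of relations:
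\begin{itemize}
\item[(i)] the generators of $W$ multiplied by $(w^{b'}x-f)\xi^j$, $0\le j\le c$, and expanded in the basis $1,\xi,\dots,\xi^c$;
\item[(ii)] the relations of $W$ multiplied by $\xi^j$, $0\le j\le c$, with $X$ and $Y$ replaced by the monomials $u^{ns/m}w^{bs}$ and $x^sw^{b's}$.
\end{itemize}
The coefficients of $f\xi^j$ in this basis are polynomials in the monomials $\theta_i$, $\eta$, $u^{n/m}w^b$, and these polynomials depend only on $c$ and $j$. So $\Psi$ has $O(1)$ rows, columns and terms. All degrees of generators and relations are $O(mn)$. Since $s=O(m)$ and $m\le n$, the entries of $\Psi|_{w=1}$ have degree $O(n)$.

Homogenize these entries to one common degree $O(n)$, and call the result $\Psi'$. Put $E'=\coker\Psi'\otimes P[x]/(x^e,u^{en/m})$. Then $W_1\preceq E'$ by Lemma \ref{rescale}. As $e=O(m)$, the module $E'$ has all the required properties.
\end{proof}

Over an arbitrary field there is a weaker substitute which uses two new variables. It is a squaring construction in the manner of Mayr and Meyer \cite{MM} and Yap \cite{Y}.

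\begin{Lemma}\label{square}
For every $c\ge1$ there is a $c'$ with the following property. For every $q\ge1$ and every $P$-module $E$ of size $(c,q^2)$ there is a $P[u,x]$-module $E'$ of size $(c',q)$, on which the new variables $u,x$ act nilpotently, such that $E\preceq_{c'q^2}E'$.
\end{Lemma}

\begin{proof}
As above, Lemma \ref{rescale} allows us to assume that $E$ is the cokernel of $\sum_{i=1}^c\theta_i^q\Phi_i:D'\to D$. Here the $\theta_i$ are monomials of degree $b=2cq$, and each $\Phi_i$ has at most one term, of a common degree $O(q)$. Let $W$ be the quotient of $\bigoplus_{i=1}^c(D[u]/u^{q+1}D[u])e_i$ by the elements
$$u^qg(e_i-e_1)\quad(g\in D),\qquad\sum_{i=1}^cu^q\theta_i^q\Phi_i(g')e_i\quad(g'\in D').$$
The part of $W$ of degree $q$ in $u$ is $E$. Multiplication by $u\theta_i$ on the $i$-th summand induces an endomorphism $f$ of $W$ with $f^{q+1}=0$. Apply Lemma \ref{adjoin}. In the resulting module the last relations read $w^{bq}x^q\sum\Phi_i(g')e_i$. Dropping the factor $w^{bq}$ from them gives $E'$.
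\end{proof}

For $d\ge2$ we put
$$\kappa=\begin{cases}F_{d-1}&\text{if }\chara k>0\text{ or } d\le5,\\ 2^{(d-2)/2}&\text{otherwise.}\end{cases}$$
From now on, implied constants depend only on $d$ and $\chara k$.

\begin{Corollary}\label{modules}
For all large $q$ there is a module $\Lambda$ over a polynomial ring in $d$ variables over $k$, with $O(q)$ generators of degree $0$ and linear relations, such that $a(\Gamma(\Lambda))\ge q^\kappa/2$.
\end{Corollary}

\begin{proof}
For $d=2,3$ take the $k[z,w]$-module $V_q(z,w)$, with the third variable acting as zero if $d=3$. Let $d\ge4$. We first construct a module $E$ of size $(O(1),q)$ in $d$ variables with $\omega(E)\ge(1-o(1))q^\kappa$.

Suppose that $\chara k>0$. Put $n_j=q^{F_j}$, so that $n_j$ divides $n_{j+1}$ and $n_{j+2}=n_jn_{j+1}$. Start with $C(n_{d-3},n_{d-2})$, and apply Theorem \ref{step} with $(m,n)=(n_j,n_{j+1})$ for $j=d-4,\dots,1$. At each step, the variables $x,u$ of the preceding module play the roles of $u,v$. We arrive at a module $E$ of size $(O(1),q)$ in $d$ variables. By (\ref{omega}) and (\ref{start}),
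$$\omega(E)\ge n_{d-1}-O(n_{d-2}).$$

Now let $k$ be arbitrary. For $d=4$ take $E=C(q,q)$. For $d=5$ take
$$E=k[y,x,u,z,w]/(y^{2q},\,x^q,\,u^{2q},\,w^qy-z^qu,\,xy^q-u^{q+1}).$$
Multiplication by $u^q$ embeds $C(q,q^2)$ in $k[x,u,z,w]/(x^q,u^{2q},u^q(xz^{q^2}-uw^{q^2}))$. If we adjoin $y$ by Lemma \ref{adjoin} with $f=z^qu$, the last relation becomes $w^{q^2}(xy^q-u^{q+1})$. Hence $C(q,q^2)\preceq_{3q^2}E$ and $\omega(E)\ge q^3-4q^2$. For $d\ge6$ apply Lemma \ref{square} to the module already constructed for $d-2$ and $q^2$. This doubles the exponent, which therefore remains at least $2^{(d-2)/2}$.

It remains to linearize the relations, which is done by the usual introduction of extra generators. By Lemma \ref{rescale} we may assume that the generators $\epsilon_i$ of $E$ have degree $0$ and that all relations have the same positive degree $n=O(q)$. Write each relation in the form $\sum c_{\mu,i}w^{n-\deg\mu}\mu\epsilon_i$, where $c_{\mu,i}\in k$ and the $\mu$ are monomials not involving $w$. Choose a set $\mathcal M$ of $O(q)$ monomials of degree $\le n$ which contains $1$ and all these $\mu$, such that each $\mu\ne1$ in $\mathcal M$ is the product of a variable $y_\mu$ and some $\mu'\in\mathcal M$. Let $\Lambda$ have generators $[\mu,i]$, $\mu\in\mathcal M$, of degree $0$ and the linear relations
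$$w[\mu,i]-y_\mu[\mu',i]\quad(\mu\ne1),\qquad w\sum c_{\mu,i}[\mu,i].$$
Then $\mu[1,i]=w^{\deg\mu}[\mu,i]$. Therefore $\epsilon_i\mapsto[1,i]$ and $[\mu,i]\mapsto w^{n-\deg\mu}\mu\epsilon_i$ define maps $E\to\Lambda\to E$ whose composite is multiplication by $w^n$. So $a(\Gamma(\Lambda))\ge\omega(\Lambda)-1\ge\omega(E)-O(q)$.
\end{proof}

Finally, we pass from these modules to local rings.

\begin{Theorem}\label{optimal}
Let $(S,\nn)$ be a regular local ring of dimension $d\ge2$ with infinite residue field $k$, and let $\kappa$ be as above. There is an $\varepsilon>0$ with the following property. For every large integer $I$ there is a generalized Cohen-Macaulay local domain $A\supseteq S$, finite over $S$ and regular on the punctured spectrum, such that $I(A)\le I$ and the parameter ideal $Q=\nn A$ satisfies
$$\min\{\reg(G_Q(A)),\ \reltype(Q),\ p(Q)\}\ge\varepsilon I^\kappa.$$
In particular, the exponent $F_{d-1}$ in Theorem \ref{main} and its corollary cannot be lowered.
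\end{Theorem}

\begin{proof}
Let $\nn=(x_1,\dots,x_d)$ and $P=G_\nn(S)=k[T_1,\dots,T_d]$. Take $\Lambda$ as in Corollary \ref{modules}. Choose a basis $y_1,\dots,y_d$ of $P_1$ which is a filter-regular sequence on $\Lambda$. Among the modules $\Lambda/(y_1,\dots,y_j)\Lambda$, $0\le j\le d$, let $\Lambda'$ be one for which $e:=a(\Gamma(\Lambda'))$ is largest. Then $e\ge q^\kappa/2$, and $\reg(\Lambda')=e$ by (\ref{section}). Only $H^0_{P_+}$ contributes to Serre's formula in degree $e$. So the Hilbert function of $\Lambda'$ differs from its Hilbert polynomial at $e$.

Let $\Phi$ be a linear presentation matrix of $\Lambda'$ with $O(q)$ rows. Consider the map of free modules
$$(g,g_1,\dots,g_d)\longmapsto(T_1g-\Phi g_1,\dots,T_dg-\Phi g_d).$$
Its cokernel $\Lambda''$ has $O(q)$ generators of degree $0$ and linear relations. Its kernel maps onto the vector space $(0:_{\Lambda'}P_+)(-1)$, and so has a minimal generator of degree $e+1$.

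For at least one of $\Lambda'\oplus\Lambda''$ and $\Lambda'\oplus\Lambda'\oplus\Lambda''$, the Hilbert function differs from the Hilbert polynomial at $e$. Write this module as $B=P^r/U$, where $r=O(q)$ and $U$ is generated by $U_1$. By the preceding paragraph, $\Tor^P_1(U,k)_{e+1}\ne0$.

Let $S'=S[\tau]/(\tau^{r+1}-x_1)$. This is a regular local ring, and $S'=S\oplus D$ with $D=\bigoplus_{i=1}^rS\tau^i$. Identify $G_\nn(D)$ with $P^r$. Define a submodule $M$ of $D$ by $\nn^2D\subseteq M\subseteq\nn D$ and $M/\nn^2D=U_1$, and put
$$A=S\oplus M.$$
Since $M^2\subseteq\nn^2S'\subseteq A$, this is a subring of $S'$. It is a local domain, and it agrees with $S'$ on the punctured spectrum. Its only non-zero local cohomology module below the dimension is $H^1_\mm(A)\cong D/M$. Hence $I(A)\le(d-1)(d+1)r=O(q)$.

As a $P$-module, $G_Q(A)=P\oplus G_\nn(M)$. The inclusions $\nn^{n+1}M\subseteq\nn^{n+2}D\subseteq\nn^nM$ give the exact sequence
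$$0\To B_{\ge2}(2)\To G_\nn(M)\To U(1)\To0.$$
So, for $n\ge0$, the Hilbert function of $G_Q(A)$ is $\dim_kB_{n+2}-\dim_kB_{n+1}$ plus a polynomial in $n$. Let $e'\ge e$ be the last degree in which the Hilbert function and the Hilbert polynomial of $B$ differ. Then those of $G_Q(A)$ differ in degree $e'-1$. Thus $p(Q)\ge e$.

Since $B_{\ge2}(2)$ is generated in degree $0$, the same sequence gives $\Tor^P_1(G_Q(A),k)_e\ne0$. As $(A/Q)[T]$ is free over $P$, the kernel of $(A/Q)[T]\to G_Q(A)$ is not generated in degrees $<e$. This kernel is the image of the defining ideal of the Rees algebra. Thus $\reltype(Q)\ge e$, and consequently $\reg(G_Q(A))\ge e-1$.

We have shown that $I(A)\le Cq$ for a constant $C$, and that all three invariants are at least $q^\kappa/2-1$. It remains to take $q=\lfloor I/C\rfloor$.
\end{proof}

\noindent{\it Remark.} In these examples $\mm^2H^i_\mm(A)=0$ for all $i<d$. So for $d\ge2$ there is no uniform bound which depends only on $d$ and on a power of $\mm$ annihilating these local cohomology modules.\medskip

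The characteristic enters the proof of Theorem \ref{step} only through the expansion of $g^s$. We leave open whether an exponent smaller than $F_{d-1}$ suffices for rings of large dimension which contain $\mathbb Q$.

\end{document}
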